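\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic automorphisms of order 11]
{A short proof of the Dolgachev--Keum theorem on symplectic automorphisms of order 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgachev and Keum found the five finite groups of order divisible by 11
that act symplectically on a K3 surface, and described the surfaces. We
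give a short proof of their theorem. It rests on the lattice of divisor
classes fixed by an element of order 11. It needs neither the
classification of wild fixed loci, nor a wild trace formula, nor Mukai's
analysis of $2$-groups, nor the subgroup structure of the Mathieu groups.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ denotes a K3 surface over an algebraically closed field
$k$, and $p\ge 0$ is the characteristic. A group of automorphisms of $X$
is \emph{symplectic} when it acts trivially on $H^0(X,\Omega^2_X)$. An
automorphism of finite order is \emph{wild} when $p$ divides its order,
and \emph{tame} otherwise.

A tame symplectic automorphism has order at most 8, by Nikulin \cite{Ni}
for $p=0$ and by Dolgachev and Keum \cite{DK2} for $p>0$. For $p=11$, on
the other hand, the elliptic K3 surfaces with Weierstrass equations
\begin{equation}\label{eq:X}
X_\varepsilon:\quad y^2+x^3+\varepsilon x^2+t^{11}-t=0,
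\qquad \varepsilon\in k,
\end{equation}
carry the wild symplectic automorphism
$g_\varepsilon(t,x,y)=(t+1,x,y)$. We call the projection to the $t$-line
the \emph{standard fibration}. Our purpose is to reprove the following
result.

\begin{theorem}[{Dolgachev--Keum \cite[Theorem 1.1]{DK3}}]\label{main}
Suppose that $G$ is a finite symplectic group of automorphisms of $X$
and that $11$ divides $\#G$. Then $p=11$, and up to isomorphism $G$ is
one of
$$C_{11},\quad 11:5,\quad L_2(11)=\PSL_2(\bbF_{11}),\quad M_{11},\quad M_{22}.$$
In addition:
\begin{itemize}
\item[(i)] Every $g\in G$ of order $11$ preserves an elliptic pencil,
which makes $X$ a $C_{11}$-equivariant torsor under the standard
fibration of some $X_\varepsilon$.
\item[(ii)] Suppose that $X=X_\varepsilon$ and that an element of order
$11$ of $G$ preserves the standard fibration and one of its sections.
Then $G\cong C_{11}$ for $\varepsilon\ne0$, and $G$ embeds in $L_2(11)$
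for $\varepsilon=0$.
\end{itemize}
\end{theorem}

Kond\=o \cite{Ko} realized $M_{11}$ and $M_{22}$ on a supersingular
surface, so all five groups occur. Symplectic groups of supersingular
surfaces have since been studied through the H\"ohn--Mason list of
sublattices of the Leech lattice \cite{OS,WZ}. However, the generic
$X_\varepsilon$ has Picard number 2 \cite{Sc}, and the classification in
characteristic 11 in \cite{OS} quotes Theorem \ref{main} for surfaces
that are not supersingular. We know of no earlier proof of the whole
theorem other than that of \cite{DK3}.

Our proof is simpler than that one in four places.
\begin{itemize}
\item The invariant pencil is found directly in $\Pic(X)^g$. The
description of wild fixed loci and quotient singularities in \cite{DK1}
and \cite[\S2]{DK2} is not used.
\item Elements of order $11r$, $r>1$, are excluded by a dimension count,
instead of by Saito's trace formula and a case division on the fixed
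locus.
\item Mukai's bounds for Sylow subgroups \cite[Theorem 3.22]{Mu} are
replaced by Blichfeldt's divisibility, whose proof takes two lines.
\item Assertion (ii), to which the last section of \cite{DK3} is devoted,
comes from one inequality for an invariant ample class.
\end{itemize}
Several ideas are taken over from Dolgachev and Keum. These are the
search for an isotropic vector in a lattice whose discriminant is a power
of $p$ up to sign, including the congruence modulo 4 in rank two; the
reduction of the Weierstrass equation; and the Sylow arguments of Section
\ref{sec:groups}, which go back to Mukai. Other sources are named where
they are used.

Apart from standard facts on surfaces, elliptic curves, \'etale
cohomology and finite groups, we quote three results.
\begin{itemize}
\item[(A)] (\cite{Ni}; \cite[Theorem 3.3, Proposition 4.1]{DK2}.) A tame
symplectic automorphism $h\ne1$ of $X$ has order at most 8 and finitely
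many fixed points. Their number equals the trace $\chi(h)$ of $h$ on
$H^*(X,\bbQ_l)$, $l\ne p$, and is given by
$$\begin{array}{c|ccccccc}
\ord(h)&2&3&4&5&6&7&8\\ \hline
\chi(h)&8&6&4&4&2&3&2
\end{array}$$
\item[(B)] (\cite[2.7]{Ar}.) In characteristic $p\ge7$, the local
fundamental group of a rational double point has order prime to $p$.
\item[(C)] (\cite{Co,Pa}.) A simple group of order $660$, $7920$ or
$443520$ is isomorphic to $L_2(11)$, $M_{11}$ or $M_{22}$, respectively.
\end{itemize}
Both (A) and (C) are also inputs in \cite{DK3}. As there, (A) gives at
once that $p=11$ in Theorem \ref{main}. \emph{We assume $p=11$ from now
on.}

\bigskip
{\it Notation}

\medskip
We write $(g)$ for the group generated by $g$, $C_n$ for the cyclic group
of order $n$, and $11:5$ for the non-abelian group of order 55. A
superscript $g$ or $G$ denotes invariants. Cohomology is \'etale, $l$ is
a prime other than 11, and Tate twists are omitted.

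\section{The surfaces $X_\varepsilon$ and their torsors}

Put $s=t^{11}-t$. Up to a constant, the discriminant of \eqref{eq:X} is
$s(4\varepsilon^3+27s)$. As a form of degree 24 it has a double zero at
$t=\infty$, where the fibre is $y^2+x^3=0$. Hence $X_0$ has 12 singular
fibres, which are cuspidal and lie over $\bbP^1(\bbF_{11})$. For
$\varepsilon\ne0$ there are 23, one cuspidal and 22 nodal. In both cases
all fibres are irreducible.

In this section $g$ is any automorphism of $X$ of order 11, and
$$L=\Pic(X)^g.$$
Let $\pi:X\to Z=X/(g)$ be the quotient map and $\sigma:Y\to Z$ the
minimal resolution.

\begin{lemma}\label{ruled}
The surface $Y$ is birationally ruled.
\end{lemma}

\begin{proof}
Otherwise, by Enriques' criterion \cite[Chapter 13]{Ba}, $mK_Y$ has a
section $\eta\ne0$ for some $m\ge1$. Let $Z^\circ$ be the smooth locus of
$Z$. As $\pi$ is separable, $\eta$ pulls back to a nonzero section of
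$mK_X$ over $\pi^{-1}(Z^\circ)$. This section extends over the finitely
many remaining points, and so vanishes nowhere. Therefore $\pi$ is
\'etale over $Z^\circ$, and the divisor $D$ of $\eta$ is
$\sigma$-exceptional. By minimality $K_Y\cdot C\ge0$ for each exceptional
curve $C$, so $D^2=mK_Y\cdot D\ge0$. Negative definiteness gives $D=0$.
Thus all exceptional curves are $(-2)$-curves, and $Z$ has at worst
rational double points.

Since $h^0(\calO_X)-h^1(\calO_X)+h^2(\calO_X)=2$ is not divisible by 11,
$g$ has a fixed point $x$. There $\pi$ is not \'etale, so $\pi(x)$ is a
rational double point. The punctured henselian neighbourhood of $x$ is a
connected \'etale cover of degree 11 of that of $\pi(x)$, against (B).
\end{proof}

The number 2 is a primitive root modulo 11 and modulo 121, so the
cyclotomic polynomials $\Phi_{11}$ and $\Phi_{121}$ are irreducible over
$\bbQ_2$. In particular, every finite-dimensional representation $W$ of
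$(g)$ over $\bbQ_2$ satisfies
\begin{equation}\label{eq:ten}
\dim W\equiv\dim W^g \pmod{10}.
\end{equation}

\begin{lemma}\label{lattice}
We have $L\otimes\bbZ_l=H^2(X,\bbZ_l)^g$ for all $l\ne11$, and $L$
contains a nonzero isotropic vector.
\end{lemma}

\begin{proof}
We first check that invariant classes are algebraic (compare
\cite[Proposition 2.2]{Ke}). Choose a composite of blow-ups
$\alpha:X'\to X$ such that $X\dashrightarrow Y$ lifts to a morphism
$\beta:X'\to Y$. Any class in $H^2(X,\bbQ_l)^g$ has the form
$$\pi^*z=\alpha_*\beta^*\sigma^*z,\qquad z\in H^2(Z,\bbQ_l).$$
By Lemma \ref{ruled}, divisor classes span $H^2(Y,\bbQ_l)$, so
$\pi^*z\in\Pic(X)\otimes\bbQ_l$. By the Kummer sequence,
$\Pic(X)\otimes\bbZ_l$ is primitive in $H^2(X,\bbZ_l)$. The first
assertion follows.

The projector $\frac1{11}\sum g^i$ now exhibits $L\otimes\bbZ_l$ as an
orthogonal direct summand of the unimodular lattice $H^2(X,\bbZ_l)$. So
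the discriminant of $L$ is $\pm11^e$ for some $e\ge0$. The lattice $L$ is
even, it is hyperbolic because it contains an ample class, and its rank
is 2, 12 or 22 by \eqref{eq:ten}. In rank at least 5 it is isotropic by
Meyer's theorem. In rank 2 its Gram matrix
$\left(\begin{smallmatrix}2a&c\\c&2b\end{smallmatrix}\right)$ satisfies
$c^2-4ab=11^e$. Reduction modulo 4 shows that $e$ is even. Thus $c^2-4ab$
is a square, and $L$ is again isotropic.
\end{proof}

\begin{lemma}\label{pencil}
The automorphism $g$ preserves an elliptic pencil.
\end{lemma}

\begin{proof}
Fix an ample class $H$. Among the isotropic $F\in L$ with $F\cdot H>0$,
take one with $F\cdot H$ least. It is primitive in $\Pic(X)$, so it
defines an elliptic pencil provided it is nef
\cite[Chapter 2, Proposition 3.10]{Hu}.

Suppose that $F\cdot C<0$ for an irreducible curve $C$. Let $D\in L$ be
the sum of the $n$ distinct curves $g^i(C)$, where $n=1$ or $11$. Then
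$F\cdot D<0$, so $D^2=n\,C\cdot D$ is negative by the Hodge index
theorem. Now $C\cdot D$ is even because $n$ is odd, and
$C\cdot D\ge C^2\ge-2$. Hence $D^2=-2n$. The class
$F'=F+(F\cdot C)D\in L$ therefore satisfies
$$F'^2=0,\qquad F'\cdot F=n(F\cdot C)^2>0,\qquad F'\cdot H<F\cdot H.$$
The first two relations give $F'\cdot H>0$, so the third contradicts the
choice of $F$.
\end{proof}

Let $K=k(t)$. An elliptic K3 surface with a section has a Weierstrass
equation
\begin{equation}\label{eq:W}
E:\quad y^2+x^3+A(t)x+B(t)=0,\qquad \deg A\le8,\quad \deg B\le12.
\end{equation}
Viewing $A$ and $B$ as binary forms of degrees 8 and 12, the equation is
minimal: at no point of $\bbP^1$ do we have both $\ord A\ge4$ and
$\ord B\ge6$. The next lemma is known \cite[\S2]{DK2}. We include a
computation by Igusa's method, as used in \cite{IL}.

\begin{lemma}\label{torsion}
The group $E(K)$ has no point of order $11$.
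\end{lemma}

\begin{proof}
Let $P$ be such a point. The isogeny dual to $E\to E/(P)$ is purely
inseparable, so $j(E)$ is an 11th power in $K$. The Frobenius image of
$P$ is a rational generator of the kernel of the Verschiebung, so the
Hasse invariant is a nonzero 10th power (see
\cite[Lecture 1, proof of Proposition 7.3]{Ul}). Up to sign, that
invariant is the coefficient $20AB$ of $x^{10}$ in $(x^3+Ax+B)^5$. Thus
$AB\ne0$ is a 10th power and $A^3/B^2$ is an 11th power. At a zero of the
form $A$, the orders $a$ and $b$ of $A$ and $B$ satisfy
$$1\le a\le8,\qquad 0\le b\le12,\qquad 10\mid a+b,\qquad 11\mid 3a-2b.$$
The only solutions are $(4,6)$ and $(8,12)$, and both violate minimality.
\end{proof}

\begin{proposition}\label{torsor}
Let $f:X\to\bbP^1$ be any elliptic fibration preserved by $g$. Then its
Jacobian fibration, with the automorphism induced by $g$, is isomorphic
to $(X_\varepsilon,g_\varepsilon)$ for some $\varepsilon$. In particular,
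$g$ acts non-trivially on the base, and $X$ is a $C_{11}$-equivariant
torsor under $X_\varepsilon$.
\end{proposition}

\begin{proof}
The Jacobian fibration is a K3 surface $J$ with the same fibre types as
$f$ \cite[Theorems 5.3.1, 5.7.2]{CD}. Let $E$ be its generic fibre and
$X_K$ that of $f$. By functoriality $g$ acts on $J$ preserving the zero
section, and the torsor action $E\times X_K\to X_K$ is equivariant.

Suppose that $g$ is trivial on the base. An elliptic curve has no group
automorphism of order 11, so $g$ acts on $X_K$ as translation by a point
of order 11 of $E(K)$. Lemma \ref{torsion} forbids this.

So $g$ has order 11 on the base, and we choose $t$ so that it acts by
$t\mapsto t+1$. On the minimal equation \eqref{eq:W} it acts by
$(t,x,y)\mapsto(t+1,u^2x,u^3y)$ with $u\in k[t]^*=k^*$. From $u^{11}=1$
we get $u=1$, so $A$ and $B$ lie in $k[t]^g=k[s]$. By their degrees, $A$
is constant and $B=bs+c$ with $b,c\in k$. Minimality at $\infty$ gives
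$b\ne0$. Translate $x$ by a constant to remove the term linear in $x$,
scale $x$ and $y$ to make $b=1$, and translate $t$ to remove the constant
term. These substitutions commute with $g$ and lead to \eqref{eq:X}.
\end{proof}

\begin{corollary}\label{ranktwo}
We have $\rank L=\dim H^2(X,\bbQ_l)^g=2$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{torsor} to the pencil $|F|$ of Lemma \ref{pencil}.
The group $E(K)^g$ consists of the $k(s)$-points of the elliptic curve
$y^2+x^3+\varepsilon x^2+s=0$, so it is the class group of
$$k(s)[x,y]/(y^2+x^3+\varepsilon x^2+s).$$
Eliminating $s$ shows that this ring is a localization of $k[x,y]$, hence
factorial. So $E(K)^g=0$. Consequently a class in $L$ orthogonal to $F$
is trivial on $X_K$. All fibres being irreducible, it is a multiple of
$F$. Thus $\rank L=2$, and Lemma \ref{lattice} gives the other equality.
\end{proof}

\section{The representation on cohomology}

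Let $G$ be as in Theorem \ref{main}, and let $\chi$ be its character on
the 24-dimensional space $V=H^*(X,\bbQ_2)$. The group $G$ fixes $H^0$,
$H^4$ and an ample class, so $\dim V^G\ge3$. For $g\in G$ of order 11,
Corollary \ref{ranktwo} shows that the characteristic polynomial of $g$
on $V$ is $(T-1)^4\Phi_{11}(T)^2$. Hence
\begin{equation}\label{eq:wild}
\dim V^g=4,\qquad \chi(g)=2.
\end{equation}
For $h\in G$ of prime order $r\ne11$, averaging the values in (A) gives
\begin{equation}\label{eq:tame}
\dim V^h=16,\ 12,\ 8,\ 6\qquad\text{for } r=2,\ 3,\ 5,\ 7.
\end{equation}

\begin{lemma}\label{orders}
Every element of $G$ has order $11$ or order at most $8$.
\end{lemma}

\begin{proof}
By (A) it suffices to exclude the orders $11r$ with $r=2,3,5,7,11$. An
element of order 121 would act on $V$ with order 121, by
\eqref{eq:wild}. This is impossible, as $\Phi_{121}$ is irreducible of
degree 110.

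In the other cases $G$ contains commuting elements $g$ and $h$ of orders
11 and $r$. Then $V=V^h\oplus W$, where $W=(h-1)V$ is $g$-stable. Since
$V^G\oplus W^g\subset V^g$, we have $\dim W^g\le1$. So $\dim W$ is 0 or 1
modulo 10, by \eqref{eq:ten}. But \eqref{eq:tame} gives $\dim W=8$, $12$,
$16$ or $18$.
\end{proof}

\begin{proposition}\label{bound}
The order of $G$ divides $2^8\cdot3^3\cdot5\cdot7\cdot11$.
\end{proposition}

\begin{proof}
We use Blichfeldt's argument (\cite{Bl}, \cite[\S2.1]{Se}). The virtual
character
$$(\chi-8)(\chi-6)(\chi-4)(\chi-3)(\chi-2)$$
vanishes off the identity, by (A), \eqref{eq:wild} and Lemma
\ref{orders}. Its mean over $G$ is an integer, so $\#G$ divides
$16\cdot18\cdot20\cdot21\cdot22=2^8\cdot3^3\cdot5\cdot7\cdot11$.
\end{proof}

\section{Determination of the five groups}\label{sec:groups}

Let $q\in\{5,7,11\}$ divide $\#G$, and let $P_q$ be a Sylow $q$-subgroup.
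It has order $q$ by Proposition \ref{bound}, and it is its own
centralizer by Lemma \ref{orders}. Write $qm_q$ for the order of its
normalizer. With Sylow's theorem we obtain
\begin{equation}\label{eq:sylow}
m_q\mid q-1,\qquad m_q\equiv \#G/q\pmod q.
\end{equation}
Moreover, \emph{$m_7$ and $m_{11}$ are odd}. Otherwise an involution $h$
would invert a generator of $P_q$, and so exchange its eigenspaces for
$\zeta$ and $\zeta^{-1}$. This would give $8=\chi(h)\le\dim V^{P_q}$,
against \eqref{eq:wild} and \eqref{eq:tame}.

\begin{lemma}\label{normal}
Every normal subgroup $N\ne1$ of $G$ has order divisible by $11$.
\end{lemma}

\begin{proof}
Suppose not, and let $r$ be a prime dividing $\#N$. The number of Sylow
$r$-subgroups of $N$ is prime to 11, so $P_{11}$ normalizes one of them,
say $Q$. It acts freely on $Q\setminus\{1\}$, whence
$\#Q\equiv1\pmod{11}$. No prime power greater than 1 that divides
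$2^8\cdot3^3\cdot5\cdot7$ has this property.
\end{proof}

\begin{lemma}\label{count}
Suppose that $G\not\cong C_{11}$, and let $n$ be the number of its Sylow
$11$-subgroups. Then $\#G=55n$, and $n=1$, $12$, $144$ or $8064$.
\end{lemma}

\begin{proof}
If $m_{11}=1$, then Burnside's transfer theorem gives a normal complement
to $P_{11}$, which is trivial by Lemma \ref{normal}. So $m_{11}=5$ and
$\#G=55n$. Here $n=2^a3^b7^d\equiv1\pmod{11}$, with $a\le8$, $b\le3$ and
$d\le1$. Modulo 11 the number 2 has order 10 and $12\equiv56\equiv1$.
Hence $a=2b+3d$, that is,
$$n=12^b\,56^d.$$
By \eqref{eq:sylow}, $m_5\equiv11n\equiv2^b\pmod5$ and $m_5\mid4$, so
$b\ne3$. If $d=1$, then $m_7\equiv440\cdot12^b\pmod7$, which gives
$m_7=6,2,3$ for $b=0,1,2$. As $m_7$ is odd, $d=1$ forces $b=2$.
\end{proof}

\begin{proposition}\label{five}
The group $G$ is isomorphic to $C_{11}$, $11:5$, $L_2(11)$, $M_{11}$ or
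$M_{22}$.
\end{proposition}

\begin{proof}
Assume that $G\not\cong C_{11}$. If $n=1$, then $G$ has order 55 and is
not cyclic, so it is $11:5$. Let $n>1$, and let $N\ne1$ be a normal
subgroup. By Lemma \ref{normal}, $N$ contains one, and hence all $n$, of
the Sylow 11-subgroups. Lemma \ref{count} applied to $N$ gives
$\#N=55n=\#G$. Thus $G$ is simple of order $660$, $7920$ or $443520$, and
(C) identifies it.
\end{proof}

\section{Proof of Theorem \ref{main}}

The list of groups is Proposition \ref{five}, and (i) follows from Lemma
\ref{pencil} and Proposition \ref{torsor}. For (ii) we need one more
lemma.

\begin{lemma}\label{rigid}
If an element $g\in G$ of order $11$ preserves an elliptic pencil $|F|$
and a section $S$ of it, then so does every element of $G$.
\end{lemma}

\begin{proof}
The classes $F$ and $S$ span a unimodular lattice of rank 2, which is all
of $\Pic(X)^g$ by Corollary \ref{ranktwo}. A $G$-invariant ample class
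can therefore be written $H=aF+bS$, and
$$b=H\cdot F>0,\qquad a-2b=H\cdot S>0.$$
Let $h\in G$. The class $F'=h^*F$ is nef, so
$$a>b=H\cdot F'=a\,F\cdot F'+b\,S\cdot F'\ge a\,F\cdot F'.$$
Hence $F\cdot F'=0$. By the Hodge index theorem $F'$ is proportional to
$F$, and $F'=F$ because they have the same degree. Then $h$ also fixes
the class $bS=H-aF$, and so preserves the $(-2)$-curve $S$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By Lemma \ref{rigid}, $G$ preserves the standard fibration and a section
$S$. It acts faithfully on the base. Indeed, an element $h\ne1$ of the
kernel would fix $S$ pointwise, so it would not be tame by (A). It would
then have order 11 by Lemma \ref{orders}, against Proposition
\ref{torsor}. Thus $G$ is a subgroup of $\PGL_2(k)$ preserving the set
$\Sigma$ of points with singular fibre.

If $\varepsilon=0$, then $\Sigma=\bbP^1(\bbF_{11})$, so $G$ lies in the
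group $\PGL_2(\bbF_{11})$ of order 1320. By Proposition \ref{five}, $G$
is $C_{11}$, $11:5$ or $L_2(11)$, and each of these embeds in $L_2(11)$.

If $\varepsilon\ne0$, then $\#\Sigma=23$. An element of order 5 would fix
at least three points of $\Sigma$, and so act trivially on $\bbP^1$.
Hence 5 does not divide $\#G$, and Proposition \ref{five} leaves only
$G\cong C_{11}$.
\end{proof}

\end{document}
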